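\documentclass[a4paper,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rems}[thm]{Remarks}
\newtheorem{exas}[thm]{Examples}

\newcommand{\kk}{\Bbbk}
\newcommand{\A}{\mathbb A}
\newcommand{\PP}{\mathbb P}
\newcommand{\Gm}{\mathbb G_{\mathrm m}}
\newcommand{\cO}{\mathcal O}
\newcommand{\fa}{\mathfrak a}
\newcommand{\rto}{\dashrightarrow}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\pr}{pr}

\begin{document}
\title[Uniform varieties and their cones]
{Gromov ellipticity of uniform varieties and their cones}
\author{Claude}
\date{Autonomous unpublished manuscript}

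\begin{abstract}
Arzhantsev, Kaliman and Zaidenberg proved that complete uniformly rational
varieties, and the punctured cones over the projective ones, are elliptic
in the sense of Gromov. Banecki and Kaliman extended the first assertion to
retract rational varieties. We replace rationality by a condition which is
also necessary. Call a smooth variety uniform if, given a dense open subset,
every point has a neighborhood which embeds in it. We show that a complete
uniform variety is elliptic if and only if it is stably birational to an
elliptic variety, if and only if it has a rational spray dominating at one
point. All nontrivial principal $\Gm$-bundles over it are then elliptic.
The same holds under a weaker form of uniformity, which is shared by all
smooth retract rational varieties and is inherited along any morphism with
retract rational generic fiber.
\end{abstract}
\maketitle

\section{Introduction}
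The base field $\kk$ is algebraically closed of characteristic zero.
Varieties are irreducible, points are closed unless said otherwise, and
neighborhoods are Zariski open. We write $\Ind(f)$ for the indeterminacy
locus of a rational map $f$. It has codimension at least $2$ when the source
is smooth and the target is complete.

\subsection{Gromov's ellipticity}
A smooth variety $X$ is \emph{elliptic} if there are a vector bundle $E\to X$
and a morphism $s\colon E\to X$ such that, for all $x\in X$, one has
$s(0_x)=x$ and $s|_{E_x}$ is a submersion at $0_x$. We use Gromov's
localization principle in the following form, see \cite[3.5.B]{Gro89},
\cite[Theorem 1.1]{KZ24a} and \cite[Lemma 2.1]{DKZ26}.
\begin{itemize}
\item[(L)] \emph{A smooth variety $X$ is elliptic if every tangent space
$T_xX$ is spanned by the velocities $\partial_ts(x,0)$ of morphisms
$s\colon U\times\A^1\to X$, where $U$ is a neighborhood of $x$ and $s(u,0)=u$.}
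\end{itemize}
Gromov asked whether ellipticity is a birational invariant of smooth complete
varieties, and whether it holds for all unirational ones; see
\cite[3.5]{Gro89} and \cite[Section 4]{Zai24}.

Ellipticity has a birational counterpart. A \emph{rational spray} of rank $N$
on $X$ is a rational map $\tau\colon X\times\A^N\rto X$ defined at the generic
point of $X\times\{0\}$ and such that $\tau(u,0)=u$. It is \emph{dominating at
$x$} if it is regular at $(x,0)$ and $\tau(x,\cdot)$ is a submersion at $0$.
Following Kusakabe and Miyazaki \cite{KM26}, we call $X$ \emph{rationally
elliptic} if some rational spray is dominating at some point. This is a
birational property, see \cite[Theorem 1.8]{KM26}. It is even a stable
birational one: if $\tau$ is a rational spray on $X\times\A^m$ dominating at
$(x,a)$, then $(u,w)\mapsto\pr_X\tau((u,a),w)$ is dominating at $x$.

\subsection{Complete elliptic varieties and their cones}
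A variety is \emph{uniformly rational} if it is covered by copies of open
subsets of an affine space. The main theorem of Arzhantsev, Kaliman and
Zaidenberg \cite[Theorem 1.3]{AKZ24} says that a complete uniformly rational
variety $X$ is elliptic, and that so is the complement $F\setminus Z_F$ of the
zero section in an ample or anti-ample line bundle $F$ on $X$, if $\dim X>0$.
Kaliman \cite{Kal24} extended the second assertion to all nontrivial line
bundles. Banecki \cite{Ban24} in the projective case, and Kaliman
\cite{Kal26} in the complete case, extended the first assertion to smooth
\emph{retract rational} varieties, that is, those whose identity map factors
rationally through an affine space.

Apart from these results, ellipticity has been proved for particular families
of complete varieties. Among them are smooth cubic hypersurfaces
\cite{KZ24b}, quartic double spaces \cite{DKZ26} and certain threefolds with
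two conic bundle structures \cite{Zai26}. The first two are covered by a
criterion of Dvorsky, Kaliman and Zaidenberg \cite[Proposition 2.3]{DKZ26}.
It requires a unirational $X$ carrying a family of birational involutions
$i_p$, $p\in X$, such that for each $x$ the general $i_p$ is a local
isomorphism at $x$ and $p\mapsto i_p(x)$ is dominant.

\subsection{Uniform varieties}
A \emph{rational left inverse} of a morphism or rational map $i$ from $U$ to
$W$ is a rational map $r\colon W\rto U$ defined at the image of the generic
point of $U$ and such that $r\circ i=\id_U$.

\begin{defi}\label{def:unif}
Let $X$ be a smooth variety. We call $X$ \emph{uniform} if for every $x\in X$
and every dense open $\Omega\subset X$, some neighborhood $U$ of $x$ is
isomorphic to an open subset of $\Omega$. We call $X$ \emph{weakly uniform}
if for every such $x$ and $\Omega$, some neighborhood $U$ of $x$ admits, for
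some $m\ge0$, a morphism $U\to\Omega\times\A^m$ with a rational left inverse.
\end{defi}

A smooth variety is uniformly rational exactly when it is rational and
uniform. In the definition of weak uniformity the left inverse need not be
defined at the image of $x$, and the morphism may contract subvarieties
through $x$. Both properties can be checked on the members of an open cover.

\begin{defi}
A \emph{complete spray at $x$} on a smooth complete variety $X$ is a morphism
$s\colon U\times\PP^1\to X$, where $U$ is a neighborhood of $x$ and
$s(u,0)=u$. Its \emph{orbit} is the curve $s(x,\cdot)$ and its \emph{velocity}
is $\partial_ts(x,0)$. We say that $X$ has the \emph{complete-orbit property}
if every tangent vector to $X$ is the velocity of a complete spray.
\end{defi}
This is a variant of the curve-orbit properties of \cite{KZ23} and
\cite[Section 2]{AKZ24}.

\subsection{Main results}
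\begin{thm}\label{mthm}
For a complete weakly uniform variety $X$ the following are equivalent:
\begin{enumerate}
\item[{\rm (i)}] $X$ is elliptic;
\item[{\rm (ii)}] $X$ is stably birational to an elliptic variety, complete
or not;
\item[{\rm (iii)}] $X$ is rationally elliptic;
\item[{\rm (iv)}] $X$ has the complete-orbit property.
\end{enumerate}
If they hold, then $F\setminus Z_F$ is elliptic for every nontrivial line
bundle $F$ on $X$.
\end{thm}

Thus ellipticity is a stable birational invariant of complete weakly uniform
varieties. The next theorem shows how weak uniformity propagates. No
properness or flatness of $\pi$ is assumed.

\begin{thm}\label{thm:perm}
Let $S$ be a weakly uniform variety and $X$ be a smooth variety. Then $X$ is
weakly uniform in each of the following cases.
\begin{enumerate}
\item[{\rm (a)}] There is a dominant morphism $\pi\colon X\to S$ whose generic
fiber is retract rational over $\kk(S)$; for instance, $\pi$ is birational.
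\item[{\rm (b)}] There are a conic bundle $S\to B$ over a smooth base, with
reduced fibers and without rational sections, and a dominant morphism
$\pi\colon X\to B$, whose generic fibers are stably birational over $\kk(B)$.
\end{enumerate}
In both cases $X$ is rationally elliptic if $S$ is.
\end{thm}

The two theorems together give the following corollary.

\begin{cor}\label{cor:fib}
Let a smooth complete variety $X$ be covered by open sets, each admitting a
dominant morphism with retract rational generic fiber to a weakly uniform,
rationally elliptic variety. Then $X$ and all nontrivial principal
$\Gm$-bundles over $X$ are elliptic.
\end{cor}

\begin{rems}
1. For a uniform $X$ birational to $\PP^n$, Theorem \ref{mthm} gives
\cite[Theorem 1.3]{AKZ24} and \cite{Kal24}. For the morphism to a point,
Corollary \ref{cor:fib} gives the ellipticity theorems of \cite{Ban24, Kal26}.
None of these results is used in our proofs.

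2. The hypotheses of \cite[Proposition 2.3]{DKZ26} imply that $X$ is uniform
and rationally elliptic. In Theorem \ref{mthm} the local isomorphisms need not
be parameterized by a unirational variety, or form an algebraic family at all,
and they need not be related to the rational spray in (iii).

3. In Section \ref{sec:exs} we apply the theorem to general hypersurfaces of
multidegree $(2,\ldots,2)$ and to Hilbert squares of cubic hypersurfaces.

4. We have not been able to remove weak uniformity from Theorem \ref{mthm}.
We do not know whether every complete elliptic variety is weakly uniform, or
whether weak uniformity survives arbitrary blowdowns. So Gromov's two
questions are not settled here in general.
\end{rems}

The difficulty in Theorem \ref{mthm} is that a local isomorphism does not
transport sprays, because their orbits leave its domain. We overcome this in
two steps. Proposition \ref{prop:retr}, a relative form of Banecki's argument,
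makes a rational left inverse regular at a given point. This yields dominating
rational sprays at all points of $X$. By Proposition \ref{prop:key}, these
suffice to deform a complete spray so that its composition with a prescribed
rational map is regular.

\section{The complete-orbit property}
We say that a smooth variety has \emph{enough rational sprays} if at each of
its points some rational spray is dominating. For a vector bundle $E$ on $X$
we let $p\colon\bar E\to X$ be the bundle of lines in $E\oplus\cO_X$. It
contains $E$ as an open subset.

The first lemma adapts Gromov's localization and composition of sprays, cf.\
\cite[1.3.B, 3.5.B]{Gro89} and \cite[Proposition 2.1]{KZ24a}.

\begin{lem}\label{lem:glob}
Let $X$ be a smooth variety.
\begin{enumerate}
\item[{\rm (a)}] Let a rational spray $\sigma$ of rank $1$ be regular along
$U\times\{0\}$, where $U\subset X$ is a dense affine open set. Then there is a
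morphism of line bundles $L\to X\times\A^1$, invertible over $U$, whose
composition with $\sigma$ is regular along the whole zero section of $L$.
\item[{\rm (b)}] If $X$ has enough rational sprays, then there are a vector
bundle $E$ and a rational map $\tau\colon E\rto X$, regular along the zero
section, such that $\tau(0_x)=x$ and $\tau|_{E_x}$ is a submersion at $0_x$
for all $x\in X$.
\end{enumerate}
\end{lem}
\begin{proof}
(a) The complement $D=X\setminus U$ is a divisor. We take $L=\cO_X(-lD)$ with
$l\gg0$. Fix $y\in X$, a local equation $f$ of $D$ at $y$, and one of finitely
many coordinate functions $\phi$ on an affine neighborhood of $y$. Write
\[\phi\circ\sigma=\phi+tP/Q\]
with $P,Q$ coprime in the factorial ring $\cO_{X,y}[t]$. As $\sigma$ is
regular along $U\times\{0\}$, the germ $Q(u,0)$ vanishes only on $D$. So it
divides $f^l$ for large $l$. Then $Q(u,f^lt)=Q(u,0)(1+tQ')$ with
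$Q'\in\cO_{X,y}[t]$, and $\phi(\sigma(u,f^lt))$ is regular at $(y,0)$. By
quasicompactness one $l$ serves for all $y$.

(b) Restrict the given sprays to coordinate axes and apply (a). We get
finitely many maps $\sigma_j\colon L_j\rto X$, regular and identical on the
zero sections, whose velocities span $TX$. We compose them one at a time.
Suppose $\tau\colon E\rto X$ is regular on a neighborhood $E^\circ$ of the
zero section and $\tau(0_x)=x$ for all $x$. The map
$\Pic X=\Pic E\to\Pic E^\circ$ is onto. Restricting to the zero section we see
that $\tau^*L_j\simeq p^*L_j$ on $E^\circ$. This gives a morphism
$E^\circ\times_XL_j\to L_j$ over $\tau$, which is a linear isomorphism on
fibers. Its composition with $\sigma_j$ is a rational map
$E\oplus L_j\rto X$, regular and identical on the zero section, whose
velocities include those of $\tau$ and of $\sigma_j$.
\end{proof}

\begin{lem}\label{lem:dense}
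Let a smooth complete variety $X$ have enough rational sprays. Then there is a
dense open $X^\circ\subset X$ such that, for every $x\in X^\circ$, the union of
the orbits of complete sprays at $x$ is dense in $X$.
\end{lem}
\begin{proof}
Take $\tau\colon\bar E\rto X$ from Lemma \ref{lem:glob}(b). Let $X^\circ$ be
the dense open set of points $x$ such that $\Ind(\tau)$ meets $\bar E_x$ in
codimension at least $2$. Fix $x\in X^\circ$ and trivialize $E$ near $x$. For
a general $e\in E_x$ the projective line through $0_x$ and $e$ misses
$\Ind(\tau)$. So $(u,t)\mapsto\tau(u,te)$ is regular along $\{x\}\times\PP^1$,
and hence on $U\times\PP^1$ for a neighborhood $U$ of $x$. Its orbit contains
$\tau(x,e)$, and these points are dense in $X$.
\end{proof}

\begin{lem}\label{lem:lift}
Let $E$ be a vector bundle of rank $N\ge1$ on a smooth complete variety $X$,
and let $s\colon U\times\PP^1\to X$ be a complete spray at $x$ with orbit $c$.
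Let $I\subset\bar E$ be a closed set which contains neither $0_x$ nor a whole
fiber, and which has codimension at least $2$ in the fiber over some point of
$c(\PP^1)$. Given $e\in E_x$ and a sufficiently large integer $d$, after
shrinking $U$ there is a lift $\tilde s\colon U\times\PP^1\to\bar E\setminus I$
of $s$ such that
\begin{itemize}
\item $\tilde s(u,0)=0_u$ for all $u\in U$;
\item $\partial_t\tilde s(x,0)=(c'(0),e)\in T_xX\oplus E_x$;
\item $\cO_{\bar E}(1)$ has degree $d$ on the curve $\tilde s(x,\cdot)$.
\end{itemize}
\end{lem}
\begin{proof}
Let $\cO(d)=\cO_{\PP^1}(d\cdot\infty)$ and $G=(c^*E\oplus\cO)\otimes\cO(d)$.
The pullback of $I$ to $c^*\bar E$ has fibers of dimension at most $N-1$ over
$\PP^1$, and all but finitely many have dimension at most $N-2$. Let
$\hat I\subset G$ be the union of the cone over this pullback and of the zero
section. Then $\dim\hat I\le N$, while $\dim G=N+2$.

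Let $\mathcal A$ be the affine space of sections $(a,b)$ of $G$ with $a(0)=0$,
$a'(0)=e$ and $b(0)=1$. For large $d$ the evaluation $\mathcal A\to G_t$ is a
surjective affine map for every $t\in\PP^1\setminus\{0\}$. Hence the set of
pairs $((a,b),t)$ with $t\ne0$ and $(a(t),b(t))\in\hat I$ has dimension less
than $\dim\mathcal A$. Since also $0_x\notin I$, a general $(a,b)\in\mathcal A$
avoids $\hat I$ everywhere.

We may assume that $U$ is affine. By Serre's vanishing theorem, for large $d$
the section $a$ extends to a section $\tilde a$ of $s^*E\otimes\cO(d)$ on
$U\times\PP^1$ which vanishes on $U\times\{0\}$. The map
$\tilde s=(\tilde a:b)$ is regular and avoids $I$ along $\{x\}\times\PP^1$. As
$\PP^1$ is complete, the same holds on $U\times\PP^1$ for a smaller $U$.
\end{proof}

\begin{prop}\label{prop:key}
Let $S$ be a smooth complete variety with enough rational sprays. Let $y\in S$
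be a point such that the union of the orbits of complete sprays at $y$ is
dense. Let $\rho\colon S\rto X$ be a rational map to a complete variety,
regular at $y$. Then every $\xi\in T_yS$ is the velocity of a rational spray
$\sigma$ of rank $1$, regular at $(y,0)$, such that $\rho\circ\sigma$ extends
to a morphism $V\times\PP^1\to X$ for some neighborhood $V$ of $y$.
\end{prop}
\begin{proof}
We may assume $\dim S>0$. Take $\tau\colon\bar E\rto S$ from Lemma
\ref{lem:glob}(b) and let $I=\Ind(\rho\circ\tau)$. Then $0_y\notin I$. The map
$\tau$ is dominant on \emph{every} fiber of $\bar E$, so $I$ contains no
fiber. Since $I$ has codimension at least $2$, the same is true in each fiber
over a dense open subset of $S$. Choose a complete spray $s$ at $y$ whose
orbit $c$ meets this subset, and choose $e\in E_y$ with
$c'(0)+d\tau(e)=\xi$. Let $\tilde s$ be the lift given by Lemma
\ref{lem:lift}, and put $\sigma=\tau\circ\tilde s$. Then $\sigma$ is regular
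at $(y,0)$ with velocity $\xi$, one has $\sigma(u,0)=u$, and
$(\rho\circ\tau)\circ\tilde s$ is a morphism.
\end{proof}

We turn to cones. The comparison of two lifts in Step 3 below comes from
\cite{KZ23} and \cite{AKZ24}; see also \cite[Lemma 4.1]{DKZ26}. Steps 1 and 2
replace the ampleness assumed in those papers.

\begin{prop}\label{prop:cone}
Let $X$ have the complete-orbit property and $F$ be a nontrivial line bundle
on $X$. Then $Y=F\setminus Z_F$ is elliptic.
\end{prop}
\begin{proof}
\emph{Step 1. Some rational spray $\sigma\colon X\times\PP^1\rto X$ of rank
$1$ has a generic orbit on which $F$ has nonzero degree.}

Let $K=\kk(X)$ and let $\eta\in X(K)$ be the generic point. By (L), $X$ is
elliptic. So there is a dominant map $\tau\colon\PP^N_K\rto X_K$, regular at
the origin, with $\tau(0)=\eta$. We look for a morphism
$c\colon\PP^1_K\to\PP^N_K$ with $c(0)=0$ and $\deg(\tau\circ c)^*F\neq0$.
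Resolving the graph of $\tau$ we get a smooth $P$ and a proper birational
morphism $\mu\colon P\to\PP^N_K$, invertible near $0$, such that
$\tilde\tau=\tau\circ\mu$ is a morphism. Write
\[\tilde\tau^*F\simeq\mu^*\cO(m_0)\otimes\cO_P\Bigl(\sum_{i\ge1}m_iB_i\Bigr),\]
where the $B_i$ are the exceptional prime divisors. The set
$\Gamma=\bigcup\mu(B_i)$ has codimension at least $2$.

The $m_i$ are not all zero. Otherwise we apply the projection formula to a
subvariety of $P$ which is generically finite and surjective over $X_K$, and
find that $F$ is torsion. But $X$ is smooth, complete and unirational, hence
simply connected \cite{Ser59}. So $F$ would be trivial.

If $m_0\ne0$, take for $c$ a general line through $0$. Now let $m_0=0$ and
$m_1\ne0$. Choose a smooth closed point of $B_1$ lying on no other $B_i$, with
residue field $K'$, and an arc $\gamma\colon\Spec K'[[z]]\to P$ transversal to
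$B_1$ at this point. By the primitive element theorem there is a closed point
$\theta\ne0$ of $\A^1_K$ whose completed local ring is $K'[[z]]$. Let $c$ be
given by a general tuple of polynomials of large degree such that $c(0)=0$ and
$c$ agrees with $\mu\circ\gamma$ to a fixed high order at $\theta$. The
dimension count in the proof of Lemma \ref{lem:lift} shows that $c$ meets
$\Gamma$ only at $\theta$. Local coordinates on $P$ are fractions on $\PP^N_K$
whose denominators have finite order along $\mu\circ\gamma$. So, if the order
of contact is high enough, the lift of $c$ to $P$ agrees with $\gamma$ modulo
$z^2$. Then $\deg(\tau\circ c)^*F=m_1[K':K]\ne0$.

\emph{Step 2. At each $x\in X$ there is a complete spray on whose orbit $F$
has nonzero degree.}

Let $\delta\ne0$ be the degree found in Step 1. By Lemma \ref{lem:glob}(a) we
may view $\sigma$ as a map $\bar L\rto X$ regular along the zero section. Let
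$I=\Ind(\sigma)$, so that $p(I)\ne X$. On $\bar L\setminus I$ we have
$\sigma^*F\simeq\cO_{\bar L}(\delta)\otimes p^*F'$ for some $F'\in\Pic X$.
A complete spray $s$ at $x$ with general velocity has an orbit $c$ not
contained in $p(I)$. Lemma \ref{lem:lift} gives complete sprays
$\sigma\circ\tilde s$ at $x$ on whose orbits $F$ has degree
$\delta d+\deg c^*F'$. This is nonzero for large $d$.

\emph{Step 3. Lifting to $Y$.}

Let $s\colon U\times\PP^1\to X$ be a complete spray at $x$, and let $l$ be the
degree of $F$ on its orbit. There is an isomorphism
$s^*F\simeq F|_U\boxtimes\cO_{\PP^1}(l\cdot\infty)$ which is the identity for
$t=0$. For $y\in Y|_U$ put
\[
s_1(y,t)=y\otimes1\quad(t\ne\infty),\qquad
s_2(y,t)=y\otimes(1-t)^l\quad(t\neq1).
\]
These are morphisms to $Y$ with $s_j(y,0)=y$, and in both the parameter runs
over an affine line. Their velocities project to that of $s$ and differ by $l$
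times the generator of the $\Gm$-action. By the complete-orbit property and
Step 2, all such velocities together span $T_yY$. Now (L) applies.
\end{proof}

\section{Weakly uniform varieties}
\subsection{Local retractions}
For an affine space $W$, the next proposition is Banecki's theorem on uniform
retract rationality \cite{Ban24}. We follow his idea of approximating an
\'etale local retraction modulo a denominator, which is close in spirit to
Gabber's presentation lemma. A spray takes the place of translations, and
Zariski's Main Theorem takes the place of a general linear projection.

\begin{prop}\label{prop:retr}
Let $i\colon X\to W$ be a morphism of smooth varieties with a rational left
inverse. Let $x\in X$, and suppose that $W$ has a rational spray dominating at
$i(x)$. Then there are a neighborhood $U$ of $x$, a morphism
$j\colon U\to\A^M$ and a rational map $\rho\colon W\times\A^M\rto X$, regular
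at $(i(x),j(x))$, such that $\rho\circ(i,j)=\id_U$. In particular, $X$ has a
rational spray dominating at $x$.
\end{prop}
\begin{proof}
We may assume that $W$ and $X$ are affine and $n=\dim X>0$. Take a closed
embedding $j\colon X\to\A^M$. Identify $X$ via $(i,j)$ with a closed subvariety
of $V=W\times\A^M$, and let $m=\dim V$. The left inverse gives a rational map
$V\rto j(X)\subset\A^M$ of the form $f/g$, where
\[
f\in\cO(V)^M,\qquad g\in\cO(V),\qquad g|_X\ne0,\qquad f|_X=g|_X\cdot j .
\]
The variety $V$ has a rational spray $\tau$ dominating at $x$. Restricting it
to a subspace, we may assume that it has rank $m$. Then
$(y,w)\mapsto(y,\tau(y,w))$ is \'etale at $o=(x,0)$.

\emph{Step 1. An \'etale neighborhood which retracts to $X$.}
Let $T^\circ$ be a connected neighborhood of $o$ in $\tau^{-1}(X)$ on which
\[(e,p)\colon T^\circ\to V\times X,\qquad e(y,w)=y,\quad p(y,w)=\tau(y,w),\]
is \'etale. Let $\bar X\subset\PP^M$ be the closure of $j(X)$. By Zariski's
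Main Theorem, $T^\circ$ is open in a variety $T$ to which $(e,p)$ extends as a
finite morphism $T\to V\times\bar X$. Then $e\colon T\to V$ is projective and
$H=p^*\cO(1)$ is ample on $T$.

Let $\Sigma\subset T$ be the closure of $T^\circ\cap(X\times\{0\})$. It is
finite and birational over the diagonal copy of $X$, which is smooth and
closed in $V\times\bar X$. So $e\colon\Sigma\to X$ is an isomorphism, and
$\Sigma\cap e^{-1}(x)=\{o\}$. Let $D\subset\bar X$ be the closure of
$X\cap\{g=0\}$. The set $\Delta=e^{-1}(x)\cap p^{-1}(D)$ is finite over $D$,
and so $\dim\Delta\le n-1$.

Choose $l$ such that $\mathcal I_\Sigma\otimes H^l$ is generated by a finite
dimensional space of sections. Let $V'\supset\Sigma$ be the zero scheme of $n$
general members of this space. Their base locus is $\Sigma$, and therefore
\begin{equation}\label{eq:fiber}
V'\cap\Delta\subset\{o\}.
\end{equation}
At $o$ the morphism $e\colon T\to V$ is smooth of relative dimension $n$, and
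$T_o\Sigma\cap\ker de=0$. So the conormal space of $\Sigma$ at $o$ surjects
onto $(\ker de)^*$, and the differentials of our $n$ sections are independent
on $\ker de$. Hence $e\colon V'\to V$ is \'etale at $o$.

\emph{Step 2. Approximation.}
Consider the faithfully flat extension
$A=\cO_{V,x}\subset A'=\cO_{V',o}$. Let $\fa\subset A'$ be the ideal of
$\Sigma$ and let $q=g\circ p\in A'$. We have $q\neq0$, since
$q|_\Sigma\ne0$. We claim that $A\to A'/q\fa$ is onto.

Let $C\subset T$ be the schematic closure of $\Spec(A'/q\fa)$, so that
$\cO_{C,o}=A'/q\fa$. Its support lies in $\Sigma\cup(V'\cap p^{-1}(D))$. By
\eqref{eq:fiber}, the fiber over $x$ of the proper morphism $e\colon C\to V$
consists of the single point $o$. It is reduced, because $V'\to V$ is \'etale
at $o$. Thus $C\times_V\Spec A$ is finite over $A$ and local, and so it equals
$\Spec(A'/q\fa)$. The claim follows from Nakayama's lemma.

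\emph{Step 3. The retraction.}
The coordinates of $w\in\A^m$, viewed as elements of $A'$, lie in $\fa$.
Choose $\omega\in A^m$ with $\omega\equiv w\pmod{q\fa}$. Then $\omega$
vanishes on $X$. Hence $\psi(y)=\tau(y,\omega(y))$ is a germ of a morphism
$(V,x)\to(V,x)$ which is the identity on $X$. For any $\phi\in\cO(V)$ we have
$\phi\circ\psi\equiv\phi\circ p\pmod{q\fa}$ in $A'$. In particular,
\[
g\circ\psi\in q(1+\fa),\qquad
f_k\circ\psi\in q\cdot(j_k\circ p)+q\fa\subset qA'\quad(1\le k\le M).
\]
So $g\circ\psi$ is nonzero and divides every $f_k\circ\psi$ in $A'$. By
faithful flatness it does so in $A$. Therefore $\rho=(f/g)\circ\psi$ is
regular at $x$. It takes values in $j(X)\simeq X$ and is the identity on $X$.
Finally, $(u,w)\mapsto\rho(\tau(u,w))$ is a rational spray on $X$ dominating
at $x$.
\end{proof}

\subsection{Proofs of the main results}
\begin{proof}[Proof of Theorem \ref{mthm}]
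The implication (i)$\Rightarrow$(ii) is trivial, (ii)$\Rightarrow$(iii) is the
stable birational invariance of rational ellipticity, and
(iv)$\Rightarrow$(i) follows from (L). The last assertion is Proposition
\ref{prop:cone}. It remains to prove (iii)$\Rightarrow$(iv).

A rational spray dominating at one point is dominating on a dense open set
$\Omega\subset X$. So $\Omega\times\A^m$ has enough rational sprays for every
$m$. By weak uniformity and Proposition \ref{prop:retr}, $X$ has enough
rational sprays. Let $X^\circ$ be as in Lemma \ref{lem:dense}.

Fix $x\in X$. Apply weak uniformity and Proposition \ref{prop:retr} a second
time, now with $\Omega=X^\circ$. We get an integer $l\ge1$, a neighborhood $U$
of $x$ and maps
\[
\iota\colon U\to X^\circ\times\A^l\subset S:=X\times\PP^l,\qquad
\rho\colon S\rto X
\]
such that $\rho$ is regular at $y=\iota(x)$ and $\rho\circ\iota=\id_U$. The
variety $S$ has enough rational sprays. If $s$ is a complete spray on $X$ at
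$\pr_X(y)$ and $v\in\kk^l\setminus\{0\}$, then
$((u,z),t)\mapsto(s(u,t),z+tv)$ is a complete spray on $S$ at $y$. The orbits
of these sprays are dense in $S$.

Thus Proposition \ref{prop:key} applies. For every $\xi\in T_yS$ it gives a
rational spray $\sigma$ on $S$ such that
$(u,t)\mapsto(\rho\circ\sigma)(\iota(u),t)$ is a complete spray on $X$ at $x$
with velocity $d\rho(\xi)$. Since $d\rho\colon T_yS\to T_xX$ is onto, (iv)
follows.
\end{proof}

\begin{lem}\label{lem:transfer}
Let $S$ be weakly uniform and $X$ be smooth. Then $X$ is weakly uniform
provided that
\begin{enumerate}
\item[{\rm (1)}] for every dense open $\Omega\subset X$ there is a rational map
$\lambda\colon S\rto\Omega\times\A^l$ with a rational left inverse;
\item[{\rm (2)}] every point of $X$ has a neighborhood $U$ with a morphism
$i\colon U\to S\times\A^m$ which has a rational left inverse and whose first
component is dominant.
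\end{enumerate}
\end{lem}
\begin{proof}
Fix $x\in X$ and $\Omega$. Choose a dense open $\Omega_S\subset S$ such that
$\lambda$ is regular on $\Omega_S$ and its left inverse is regular on
$\lambda(\Omega_S)$. Some neighborhood $V$ of $\pr_S(i(x))$ has a morphism
$i_S\colon V\to\Omega_S\times\A^{m'}$ with a rational left inverse. After
shrinking $U$ we can form the composition
\[
U\xrightarrow{\ i\ }V\times\A^m\xrightarrow{\,i_S\times\id\,}
\Omega_S\times\A^{m'+m}\xrightarrow{\,\lambda\times\id\,}
\Omega\times\A^{l+m'+m}.
\]
The generic point of $U$ lies over that of $V$. So each of the three left
inverses is defined at its image, and their composition is the required left
inverse.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:perm}]
We check the conditions of Lemma \ref{lem:transfer}.

(a) By assumption there are rational maps $\alpha\colon X\rto S\times\A^m$ and
$\beta\colon S\times\A^m\rto X$ over $S$ with $\beta\circ\alpha=\id_X$. For a
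general $a\in\kk^m$, the map $\beta(\cdot,a)$ is a rational section of $\pi$
with values in $\Omega$. This gives (1). Near a given point of $X$ write
$\alpha=(\pi,f/f_0)$ with $f=(f_1,\ldots,f_m)$ and $f_0$ regular. The morphism
$(\pi,f,f_0)$ has the left inverse $(y,z,z_0)\mapsto\beta(y,z/z_0)$. This gives
(2). If $S$ is rationally elliptic, then $S\times\A^m$ has a rational spray
$\tau$ dominating at all points over a dense open subset of $S$. Then
$(u,w)\mapsto\beta(\tau(\alpha(u),w))$ is dominating at a general point of $X$.

(b) There is a birational map $X\times\A^l\rto S\times\A^m$ over $B$. So $X$
is rationally elliptic if $S$ is. Restricting its inverse to a general slice
$S\times\{a\}$ gives (1). Restricting the map itself to a general slice gives
a rational map $(c_1,h)\colon X\rto S\times\A^m$ over $B$ with a rational left
inverse $\beta$.

Fix $x\in X$, and let $R=\cO_{X,x}$ and $K=\kk(X)$. Near $\pi(x)$ the conic
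bundle is given by a ternary quadratic form $Q$ which has rank at least $2$ at
every point. Over $R$, up to a unit and a change of basis,
\[Q=y_1^2-ay_2^2-by_3^2,\qquad a\in R^\times,\quad b\in R\setminus\{0\}.\]
This conic has the $K$-point $c_1$. We claim that it has an $R$-point $c_0$.
This is clear if $a$ is a square in $K$, hence in $R$. Otherwise
$R'=R[\sqrt a]$ is a regular semilocal domain, so it is factorial, and $b$ is
the norm of a fraction $\gamma_1/\gamma_2$ with $\gamma_1,\gamma_2$ coprime in
$R'$. From $\gamma_1\bar\gamma_1=b\gamma_2\bar\gamma_2$ we see that $\gamma_2$
divides the conjugate $\bar\gamma_1$. Then
$\bar\gamma_1/\gamma_2=y_1+y_2\sqrt a$ lies in $R'$ and has norm $b$. We take
$c_0=(y_1:y_2:1)$.

So $c_0$ is a $B$-morphism from a neighborhood of $x$ to $S$. It is dominant,
because $\kk(B)$ is algebraically closed in $K$ and the generic conic has no
$\kk(B)$-point. Write $h=f/f_0$ with $f\in R^m$ and $f_0\in R$. If $c_0=c_1$,
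then $(c_0,f,f_0)$ satisfies (2) as in (a). Otherwise represent $c_1$ by a
vector $v\in R^3$, in the original basis. Let $\langle\,,\rangle$ be the
bilinear form of $Q$. The rational map
\[
S\times\A^3\rto S,\qquad
([c],v)\mapsto\bigl[\,2\langle c,v\rangle v-Q(v)c\,\bigr]
\]
is defined at the $K$-point $(c_0,v)$ and sends it to $c_1$. Indeed, $Q(v)=0$,
and distinct points of a smooth conic are not orthogonal. Combining this map
with $\beta$ we get a left inverse of the morphism $(c_0,v,f,f_0)$. This
gives (2).
\end{proof}

\section{Examples}\label{sec:exs}
\begin{exas}
1. A smooth variety on which the automorphism group acts transitively is
uniform. So smooth flexible varieties and homogeneous spaces of connected
linear algebraic groups may serve as bases in Corollary \ref{cor:fib}.

2. Smooth cubic hypersurfaces and smooth quartic double spaces of dimension at
least $2$ carry families of involutions $i_p$ as in the introduction, see
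\cite{KZ24b} and \cite[Sections 2 and 3]{DKZ26}. So they are uniform and may
serve as bases, too. A very general complex quartic double solid has no
integral decomposition of the diagonal \cite{Voi15}, and therefore is not
retract rational.

3. Let $S$ be a smooth cubic threefold blown up along a general line. It is
weakly uniform by Theorem \ref{thm:perm}(a). It is a conic bundle over $\PP^2$
with reduced fibers \cite{Mur72}, and it has no rational section since it is
irrational \cite{CG72}. By Theorems \ref{thm:perm}(b) and \ref{mthm}, every
smooth complete variety over $\PP^2$ whose generic fiber is stably birational
to this generic conic is elliptic. No morphism to the cubic is required, and
the degenerate fibers are arbitrary.

4. The Hilbert square $S^{[2]}$ of a smooth cubic $S\subset\PP^{n+1}$,
$n\ge2$, is uniform and elliptic. Indeed, let $\Omega\subset S^{[2]}$ consist
of the subschemes which span a line not contained in $S$. Taking the line and
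its residual point identifies $\Omega$ with an open subset of a Zariski
locally trivial $\PP^n$-bundle over $S$, see \cite{GS14}. So $\Omega$ is
uniform and rationally elliptic. Now let $\xi\in S^{[2]}$ lie on a line
$\ell\subset S$. For a general $p\in S$, the third point involution $i_p$ is
an isomorphism near $\xi$. It sends $\xi$ into the plane spanned by $p$ and
$\ell$, and off $\ell$. This plane cuts $S$ along $\ell$ and a smooth conic.
Hence $i_p(\xi)\in\Omega$, and Theorem \ref{mthm} applies.
\end{exas}

We finish with an infinite series of Fano varieties. For the divisors in
$\PP^2\times\PP^2$, which are excluded below, cf.\ \cite{Zai26}.

\begin{prop}
Let $X$ be a general hypersurface of multidegree $(2,\ldots,2)$ in
$\PP^{n_1}\times\cdots\times\PP^{n_l}$, where all $n_i\ge2$ and
$n=\sum n_i\ge5$. Then $X$ is uniform and elliptic.
\end{prop}
\begin{proof}
Let $f$ be an equation of $X$ in a product of affine charts. Write $d_if$ for
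its differential in the $i$-th group of variables, and $H_{ij}$, $i\ne j$, for
the mixed blocks of its Hessian. Where $d_if\ne0$, let $D_i\subset TX$ be the
subbundle of rank $n_i-1$ tangent to the quadrics obtained by fixing all
coordinates but the $i$-th. The sections of $\cO(2,\ldots,2)$ generate the
$2$-jets at each point. So, for a general $X$, each of the conditions on the
$2$-jet of $f$ considered below holds in at least the expected codimension.

Fix $i$ and view the equation of $X$ as a quadratic form $Q$ in the $i$-th
group of homogeneous variables. For $v\in\kk^{n_i+1}$ the reflection $r_v$ is a
biregular involution of the open set $\{Q(v)\ne0\}\subset X$. If $z',z''$ are
isotropic and not orthogonal, then $r_{z'-z''}(z')=z''$. Let $d_if(z)\neq0$,
let $v_0$ be general, and apply this to $z'=r_{v_0}(z)$. We see that
$v\mapsto r_vr_{v_0}(z)$ is a submersion at $v_0$ to the quadric through $z$.

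Given $x\in X$, let $\bar Z$ be the closure of the set of points whose local
ring is isomorphic to $\cO_{X,x}$ as a $\kk$-algebra. Uniformity means that
$\bar Z=X$ for all $x$. Let $Z$ be a component of $\bar Z$ and $z$ be a
general point of $Z$. Put $J=\{i:d_if(z)\ne0\}$, which is nonempty as $X$ is
smooth. For $i\in J$ the irreducible family $r_vr_{v_0}(z)$ lies in $\bar Z$
and contains $z$. So it lies in $Z$, and $D_i$ is tangent to $Z$.

Suppose $b=\sum_{j\notin J}n_j>0$. For $j\notin J$ we have $d_jf=0$ on $Z$,
and so $H_{ij}(D_i,\cdot)=0$ at $z$ for all $i\in J$. Together with $f=0$ these
are $1+b+b\sum_{i\in J}(n_i-1)>n$ conditions, which is impossible. Thus
$J=\{1,\ldots,l\}$.

The forms $d_if$ now identify $T_zX/\bigoplus D_i$ with the hyperplane of
vectors with zero sum in $\kk^l$. Let $e_1,\ldots,e_l$ be the standard basis.
For local sections $\xi$ of $D_i$ and $\zeta$ of $D_j$, the class of
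$[\xi,\zeta]$ is $H_{ij}(\xi,\zeta)(e_i-e_j)$. Join $i$ and $j$ by an edge if
$H_{ij}(D_i,D_j)\ne0$ at $z$. Let this graph have $r$ connected components,
and let $a_k$ be the sum of the numbers $n_i-1$ over the $k$-th one. The
brackets are tangent to $Z$, so $\dim Z\ge n-r$. Counting the conditions
imposed by the missing edges, we get
\[
n-r\le\dim Z\le n-1-\sum_{k<k'}a_ka_{k'} .
\]
Hence either $r=1$, or $r=2$ and $a_1=a_2=1$. The latter means that $n=4$. So
$r=1$ and $Z=X$, and $X$ is uniform.

Finally, let $\mathcal D$ be the $\kk(X)$-span of the velocity fields of
rational sprays of rank $1$. It is stable under birational automorphisms of
$X$. The velocities $\xi$ of the families $g_t=r_{v_0+tv}r_{v_0}$ generically
span $D_i$, so $D_i\subset\mathcal D$. For $\zeta\in\mathcal D$,
differentiating $g_t^*\zeta\in\mathcal D$ at $t=0$ gives
$[\xi,\zeta]\in\mathcal D$. As $r=1$ at a general point of $X$, the space
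$\mathcal D$ contains all rational vector fields. Composing sprays of rank $1$
with independent velocities, we see that $X$ is rationally elliptic. By
Theorem \ref{mthm} it is elliptic.
\end{proof}

\end{document}
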